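# An intruder of arbitrary mass under annihilation dynamics: scaling state, exponential tails and shell formation

Claude

*Autonomous unpublished manuscript*

**Abstract.** An elastic intruder in the homogeneous decay state of probabilistic ballistic annihilation is studied with the full Boltzmann–Lorentz equation. The existing theory requires an asymptotically heavy intruder and a cooling parameter $\epsilon<1$. Both restrictions are removed. For every mass and size, position and velocity are proved to approach a unique joint scaling law, and the mean squared displacement grows as the square of the mean free path. This law is never Gaussian. Its tails are exponential, with rates obtained exactly, so no diffusion equation reproduces it at finite mass. The heavy limit is then derived for all $\epsilon$. The spatial distribution is Gaussian for $\epsilon<1$, is the exponential of a quartic near $\epsilon=1$, and collapses onto an expanding spherical shell for $\epsilon>1$.

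## I. Introduction

In probabilistic ballistic annihilation, hard spheres fly freely, and a pair that touches either disappears, with probability $p$, or scatters elastically [1–4]. The Boltzmann equation of this model has a self-similar solution, the homogeneous decay state, in which density and temperature fall as powers of time. For small $p$, its existence, uniqueness and stability have been proved [5–7].

García de Soria, Maynar and Trizac [8] placed an elastic intruder in this bath. Expanding in the gas/intruder mass ratio $\Delta$, they obtained a Fokker–Planck equation. From it they derived a Maxwellian velocity distribution with temperature ratio $1/(1-\epsilon)$, a diffusion equation, and a superdiffusive mean squared displacement. Here $\epsilon\propto p/\Delta$ compares the cooling rate of the bath with the friction rate. Their long-time results are formal and require $\Delta\to0$, $p\to0$ and $\epsilon<1$. They therefore cover neither a finite mass nor the heavy limit in a given bath, where $\epsilon\to\infty$.

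The closest other work concerns granular gases, whose density is constant. Santos and Dufty [9] found by formal asymptotics that the velocity of a heavy impurity undergoes a transition at the analogue of $\epsilon=1$, where its diffusion coefficient diverges. The mean squared displacement of granular intruders of arbitrary mass has been computed from the diffusion equation [10]. Linear Langevin models with power-law temperature and friction have also been solved [11], but their distributions are Gaussian by construction. To our knowledge, the restrictions of Ref. [8] have not been lifted.

The aim of this paper is to treat the annihilation problem without expanding the collision operator. Section II rewrites the kinetic equation as an autonomous Markov process. Section III establishes the scaling state for all masses and gives its exact tail rates. Section IV derives the heavy limit below, at and above the threshold, and contains the long-time predictions of Ref. [8] as a special case. The proofs are in the Appendices.

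## II. Kinetic equation

The gas particles have mass $m_g$ and diameter $\sigma_g$, the intruder has mass $m$ and diameter $\sigma$, the dimension is $d\ge2$, and $0<p\le1$. We set

$$\Delta=\frac{m_g}{m},\qquad \mu=\frac{\Delta}{1+\Delta},\qquad \sigma_0=\frac{\sigma+\sigma_g}{2},\qquad S=\Big(\frac{\sigma_g}{\sigma_0}\Big)^{d-1}\le2^{d-1}.$$

### A. From Boltzmann–Lorentz to an autonomous process

The intruder distribution $F(\mathbf r,\mathbf v,t)$ obeys

$$(\partial_t+\mathbf v\cdot\nabla)F=\sigma_0^{d-1}\!\int\! d\mathbf v_1\!\int\! d\hat{\boldsymbol\sigma}\,[(\mathbf v-\mathbf v_1)\cdot\hat{\boldsymbol\sigma}]_+\big[F(\mathbf v')f(\mathbf v_1')-F(\mathbf v)f(\mathbf v_1)\big].\tag{1}$$

Primes denote the velocities after an elastic collision, and $x_+=\max(x,0)$. The bath distribution is $f=n_gv_g^{-d}\chi(\mathbf v_1/v_g)$, where $v_g=(2T_g/m_g)^{1/2}$. The profile $\chi$ is an isotropic probability density, with moments $M_n=\int d\mathbf c\,c^n\chi$ and $M_2=d/2$. The modulus of a vector is written in light face.

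We use the mean free path $\ell$ and the collision time $s$ defined by

$$\ell(t)=\frac{1}{\kappa\,n_g(t)\,\sigma_0^{d-1}},\qquad ds=\frac{v_g}{\ell}\,dt,\qquad \kappa=\frac{\pi^{(d-1)/2}}{\Gamma((d+1)/2)}.\tag{2}$$

Let $\mathbf g=\mathbf c-\mathbf c_1$ and $\nu(c)=\int d\mathbf c_1\,\chi(c_1)\,g$. In the homogeneous decay state, $n_g\propto e^{-\alpha s}$ and $v_g\propto e^{-\beta s}$, and the Boltzmann equation of the bath becomes

$$\beta\,\nabla\cdot(\mathbf c\chi)-\alpha\chi+S\nu\chi=(1-p)\,S\,G.\tag{3}$$

The gain term $G\ge0$ is defined by

$$\int d\mathbf c\,G\phi=\kappa^{-1}\!\int d\mathbf c\,d\mathbf c_1\,d\hat{\boldsymbol\sigma}\,(\mathbf g\cdot\hat{\boldsymbol\sigma})_+\,\chi(c)\chi(c_1)\,\phi\big(\mathbf c-(\mathbf g\cdot\hat{\boldsymbol\sigma})\hat{\boldsymbol\sigma}\big).$$

The mass and energy balances of Eq. (3) give

$$\alpha=pS\int d\mathbf c\,\chi\nu,\qquad \beta=\frac{pS}{d}\int d\mathbf c\,\chi\nu\,\Big(c^2-\frac d2\Big).\tag{4}$$

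Both rates are positive, the second because $\nu$ is strictly increasing (Appendix A). With $t_0=\ell(0)/[(\alpha+\beta)v_g(0)]$, we have

$$e^{(\alpha+\beta)s}=1+\frac t{t_0},\qquad \ell(t)=\ell(0)\Big(1+\frac t{t_0}\Big)^{\xi},\qquad \xi=\frac{\alpha}{\alpha+\beta}.\tag{5}$$

In the notation of Ref. [8], $\xi=2\zeta_n/(2\zeta_n+\zeta_T)$.

Our only hypothesis is that $\chi$ is a weak solution of Eq. (3) satisfying

$$\int d\mathbf c\,e^{a_0c}\chi+\|\chi\|_{L^j}\le K_0\qquad\text{for some } a_0>0,\quad j>\frac{d}{d-1},\quad K_0<\infty.\tag{6}$$

For $d=3$, Bagland and Lods [5,6] proved that such a profile exists for $p$ below an explicit threshold $p_1$. They showed that (6) holds with $j=2$, uniformly for $p\le p_*$ whenever $p_*<p_1$, and that $\chi$ tends to the Maxwellian as $p\to0$. For other $d$ and $p$, the existence of the decay state is assumed, as it is in Ref. [8], together with (6).

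Equation (1) is the forward equation of a jump process, and by its solution we mean the law of that process. In the variables $\mathbf Y=\mathbf r/\ell(t)$ and $\mathbf C=\mathbf v/v_g(t)$, the process is autonomous. Between collisions,

$$\frac{d\mathbf Y}{ds}=\mathbf C-\alpha\mathbf Y,\qquad \frac{d\mathbf C}{ds}=\beta\,\mathbf C.\tag{7}$$

A collision changes the velocity according to

$$\mathbf c\to\mathbf c'=\mathbf c+\boldsymbol\delta,\qquad \boldsymbol\delta=-2\mu(\mathbf g\cdot\hat{\boldsymbol\sigma})\hat{\boldsymbol\sigma},\tag{8}$$

and occurs at rate $\kappa^{-1}(\mathbf g\cdot\hat{\boldsymbol\sigma})_+\chi(c_1)\,d\mathbf c_1d\hat{\boldsymbol\sigma}$. The total rate is $\nu(c)$. If $k(\mathbf c,\mathbf c')$ denotes the rate density of these jumps, the generator of the velocity is

$$\mathcal L=\beta\,\mathbf c\cdot\nabla+\mathcal Q,\qquad \mathcal Q\phi(\mathbf c)=\int d\mathbf c'\,k(\mathbf c,\mathbf c')\,[\phi(\mathbf c')-\phi(\mathbf c)].\tag{9}$$

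### B. Nonlinear friction and control parameter

The first two jump moments are computed in Appendix A. For any mass,

$$\int d\mathbf c'\,k\,\boldsymbol\delta=-\gamma\,[1+H(c)]\,\mathbf c,\qquad \int d\mathbf c'\,k\,\boldsymbol\delta\boldsymbol\delta=\gamma\mu\,\mathsf N(\mathbf c),\qquad \gamma=\frac{4\mu M_1}{d},\tag{10}$$

where

$$H(c)=\frac d{M_1}\int_0^1dx\,x^{d-1}[\nu(xc)-M_1],\qquad \mathsf N=\frac{2d\int d\mathbf c_1\,\chi\,g\,(g^2\mathsf I+3\mathbf{gg})}{(d+1)(d+3)M_1}.\tag{11}$$

The function $H$ increases strictly from $0$ to $\infty$. At small velocity $H\simeq qc^2$, and $\mathsf N(\mathbf 0)=b\,\mathsf I$. These two coefficients and the control parameter are

$$q=\frac{(d-1)M_{-1}}{2(d+2)M_1},\qquad b=\frac{2M_3}{(d+1)M_1},\qquad \epsilon=\frac\beta\gamma.\tag{12}$$

This $\epsilon$ is $1+\Delta$ times that of Ref. [8]. When $\chi$ is replaced by the Maxwellian, $q=1/(d+2)$, $b=1$, $\xi=4d/(4d+1)$ and $\epsilon=\sqrt2\,pS/(16\mu)$.

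The Fokker–Planck equation of Ref. [8] omits $H$. For $\epsilon\ge1$, this is the term that confines the scaled velocity.

## III. Long-time solution for arbitrary mass

### A. Approach to the scaling state

**Result 1.** *For every mass ratio and size ratio, the process $(\mathbf Y,\mathbf C)$ has a unique stationary law, whose averages we denote by $\langle\cdot\rangle_*$. It is rotation invariant and has finite moments of all orders. There is an $\omega>0$ such that, for every initial law with finite moments of all orders and every $\phi$ with polynomially bounded gradient,*

$$\big\langle\phi(\mathbf Y(s),\mathbf C(s))\big\rangle=\langle\phi\rangle_*+O(e^{-\omega s}).\tag{13}$$

The proof, in Appendix C, rests on a spectral gap for $\mathcal L$. Thus the separation between the conserved mode and the kinetic modes, found in Ref. [8] for the Fokker–Planck operator, holds for the complete collision operator.

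In the stationary state, Eq. (7) gives

$$\mathbf Y(0)=\int_0^\infty du\,e^{-\alpha u}\,\mathbf C(-u).\tag{14}$$

Squaring this relation and applying Eq. (13), we obtain

$$\langle r^2(t)\rangle=\ell^2(t)\Big[B+O\big(t^{-\omega/(\alpha+\beta)}\big)\Big],\qquad B=\frac1\alpha\int_0^\infty du\,e^{-\alpha u}\langle\mathbf C(u)\cdot\mathbf C(0)\rangle_*.\tag{15}$$

The amplitude $B=\langle Y^2\rangle_*$ is finite, and it is positive by Result 2 below. Hence the growth law $\langle r^2\rangle\propto t^{2\xi}$ and the weighted Green–Kubo formula of Ref. [8] are exact for every mass and every $\epsilon$. The temperature ratio also has a finite limit in all cases:

$$\lim_{t\to\infty}\frac{T}{T_g}=\frac{2\langle C^2\rangle_*}{d\,\Delta}.\tag{16}$$

### B. Tails and failure of the diffusion equation

By Eq. (15), the Knudsen number $\ell/\langle r^2\rangle^{1/2}$ tends to a positive constant. Long times therefore do not force hydrodynamic behavior, despite the spectral gap. The next result shows that such behavior does not occur.

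**Result 2.** *For every mass ratio and size ratio, the stationary probabilities satisfy*

$$\lim_{x\to\infty}\frac{\ln \mathrm P_*(C>x)}{x}=-A_v,\qquad \lim_{y\to\infty}\frac{\ln \mathrm P_*(Y>y)}{y}=-A_r,\tag{17}$$

*where*

$$A_v=\frac1\beta\min\Big(1,\frac S{2\mu}\Big),\qquad A_r=\frac1{1-\xi}\;\inf_{0<x<1}\frac{1-[1-S/(2\mu)]\,x}{1-x^{1/(1-\xi)}}.\tag{18}$$

The mechanism is as follows. Suppose that the last collision took place a time $u$ ago and left the intruder with a large speed $c'$. To leading exponential order this event has probability $e^{-I(u)c'}$, and it produces a displacement close to $J(u)c'$, with

$$I(u)=\frac{S}{2\mu\beta}+\frac{e^{\beta u}-1}{\beta},\qquad J(u)=\frac{e^{\beta u}-e^{-\alpha u}}{\alpha+\beta}.\tag{19}$$

The two terms of $I$ are the costs of meeting a fast bath particle and of avoiding further collisions. With $x=e^{-\beta u}$, Eq. (18) is equivalent to

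$$A_v=\inf_{u>0}e^{-\beta u}I(u),\qquad A_r=\inf_{u>0}\frac{I(u)}{J(u)}.\tag{20}$$

Appendix D makes this lower bound rigorous and proves that no other collision history is cheaper.

The tails change character at $2\mu=S$, whatever the value of $p$. For $2\mu\le S$, the infimum in Eq. (18) is approached as $x\to0$, so that

$$A_r=\frac1{1-\xi}.\tag{21}$$

This rate is fixed by the density exponent alone, and it equals $4d+1$ for the Maxwellian value of $\xi$. For equal diameters, it applies to every intruder at least as heavy as a gas particle. For $2\mu>S$, the optimal flight has a finite duration and $A_r$ is strictly smaller.

A solution of $\partial_tn=D(t)\nabla^2n$ is the convolution of its initial value with a Gaussian. Any limit of it on the scale $\ell(t)$ is therefore Gaussian. Since $A_r<\infty$, no choice of $D(t)$ gives the long-time density of an intruder of finite mass.

## IV. The heavy-intruder limit

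### A. Three regimes

We now let $\mu\to0$ in the exact stationary state, so that the limit $t\to\infty$ is taken first. The quantities $p$, $S$ and $\chi$ may vary with $\mu$, provided that (6) holds with fixed constants. Define

$$\theta=\frac{\epsilon-1}{\sqrt{\mu bq}},\qquad \mathbf W=\frac{\mathbf C}{\rho},\qquad \mathbf U=\frac{\alpha\mathbf Y}{\rho},\tag{22}$$

where the scale $\rho$ depends on the regime.

**Result 3.** *In each of the following cases, the stationary law of $(\mathbf W,\mathbf U)$ converges weakly and with all its moments.*

*(a) Suppose that $\theta\to-\infty$ and that $\alpha/[\gamma(1-\epsilon)]\to\epsilon^*\in(0,\infty]$. Take $\rho^2=\mu b/(1-\epsilon)$. The limit is a centered Gaussian with*

$$\langle\mathbf{WW}\rangle=\tfrac12\,\mathsf I,\qquad \langle\mathbf{UU}\rangle=\langle\mathbf{UW}\rangle=\frac{\mathsf I}{2(1+1/\epsilon^*)}.\tag{23}$$

*(b) Suppose that $\theta$ has a finite limit $\theta_0$. Take $\rho^4=\mu b/q$. In the limit $\mathbf U=\mathbf W$, with density*

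$$P_{\theta_0}(\mathbf w)\propto\exp\big(\theta_0w^2-\tfrac12w^4\big).\tag{24}$$

*(c) Suppose that $\theta\to+\infty$. Take $\rho=R$, the unique root of $H(R)=\epsilon-1$. In the limit $\mathbf U=\mathbf W$, uniformly distributed on the unit sphere. Moreover, with $K$ depending only on $d$ and the constants in (6), one has eventually*

$$\big\langle(W-1)^2\big\rangle_*^{1/2}+\big\langle|\mathbf U-\mathbf W|\big\rangle_*\le Kz,\qquad z=\frac{\epsilon\sqrt\mu}{\epsilon-1}\to0.\tag{25}$$

The proof is in Appendix E. Since $\beta/\alpha$ is bounded, every sequence along which $\epsilon$ stays away from zero has a subsequence in one of the three cases.

The equation for the scaled velocity alone has the same form as for a granular impurity. Accordingly, the three velocity laws are those found formally by Santos and Dufty [9]. Result 3 proves them for the exact stationary state, including the case $\epsilon\to\infty$. The position laws have no granular counterpart, because they require $\alpha>0$.

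### B. Temperature and spatial structure

Let $\mathcal M(\theta_0)=\int d\mathbf w\,w^2P_{\theta_0}$. Convergence of the second moments gives the following leading behaviors of Eqs. (15) and (16).

| Regime | $T/T_g$ | $\alpha^2B$ | Spatial distribution |
|---|---|---|---|
| (a) | $\dfrac{b}{1-\epsilon}$ | $\dfrac{d\,\mu b}{2(1-\epsilon)(1+1/\epsilon^*)}$ | Gaussian |
| (b) | $\dfrac2d\sqrt{\dfrac{b}{q\mu}}\;\mathcal M(\theta_0)$ | $\sqrt{\dfrac{\mu b}{q}}\;\mathcal M(\theta_0)$ | Eq. (24) |
| (c) | $\dfrac{2R^2}{d\,\mu}$ | $R^2$ | shell of radius $R\,\ell(t)/\alpha$ |

For $b=1$, the first row gives the temperature ratio and the mean squared displacement of Ref. [8]. The divergence at $\epsilon=1$ is cut off in a window of width $\sqrt\Delta$. At $\theta_0=0$, with the Maxwellian coefficients,

$$\frac T{T_g}\simeq\frac2d\,\frac{\Gamma((d+2)/4)}{\Gamma(d/4)}\sqrt{\frac{2(d+2)}{\Delta}}.\tag{26}$$

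For $\theta_0>0$, the limiting spatial density has a local minimum at the origin, which is the onset of the shell. In regimes (b) and (c), the identity $\mathbf U=\mathbf W$ means that position determines velocity: $\mathbf v\simeq\xi\,\mathbf r/t$.

The heavy limit at fixed $p$ and $S$ always belongs to regime (c). Since $\nu(c)=c+O(1)$, Eq. (11) gives $R\simeq(d+1)\beta/(4\mu)$. The intruder is then found at distance

$$r\simeq\frac{(d+1)(1-\xi)}{4\,\xi\,\Delta}\;\ell(t)\tag{27}$$

from its starting point, with relative spread $O(\sqrt\Delta)$. Its temperature satisfies $T/T_g\simeq(d+1)^2\beta^2/(8d\Delta^3)$.

## V. Conclusions

An elastic intruder in the homogeneous decay state reaches a unique joint scaling law for position and velocity, whatever its mass and size. The exponent of its mean squared displacement is always $2\xi$. The diffusive description is less robust. At finite mass the tails are exponential, with the rates (18). In the heavy limit, the Gaussian is recovered only below the threshold $\epsilon=1$, and above it the intruder lies on an expanding shell.

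These statements concern the Boltzmann–Lorentz equation with a bath satisfying (6). We have not derived that equation from the particle dynamics, and we report no simulations. At finite mass, $B$ is given by a Green–Kubo integral and not in closed form. The rate $\omega$ is not claimed to be uniform in the mass.

## Appendix A: Jump moments

Throughout the Appendices, $K$ is a positive constant that may change from line to line, and $X\asymp X'$ means $X/K\le X'\le KX$. In Appendices A and E, $K$ depends only on $d$, on the constants in (6), and on the order of the moment considered. In Appendices B–D it may depend on all the parameters.

The standard angular integrals are

$$\kappa^{-1}\!\int d\hat{\boldsymbol\sigma}\,(\mathbf g\cdot\hat{\boldsymbol\sigma})_+^2\,\hat{\boldsymbol\sigma}=\frac{2g\,\mathbf g}{d+1},\qquad \kappa^{-1}\!\int d\hat{\boldsymbol\sigma}\,(\mathbf g\cdot\hat{\boldsymbol\sigma})_+^3\,\hat{\boldsymbol\sigma}\hat{\boldsymbol\sigma}=\frac{2g\,(g^2\mathsf I+3\mathbf{gg})}{(d+1)(d+3)}.$$

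The radial field $\int d\mathbf c_1\,\chi\,g\,\mathbf g$ has divergence $(d+1)\nu$, so it equals $(d+1)\,\mathbf c\int_0^1dx\,x^{d-1}\nu(xc)$. Equations (10) and (11) follow.

The function $\nu$ is convex and 1-Lipschitz, and $\max(c,M_1)\le\nu\le c+M_1$. Its Laplacian is $(d-1)\psi$, where $\psi(c)=\int d\mathbf c_1\,\chi/g$. Therefore

$$\nu'(c)=(d-1)\,c\int_0^1dx\,x^{d-1}\psi(xc).\tag{A1}$$

Jensen's inequality gives $\psi\ge(c^2+d/2)^{-1/2}$. The kernel $1/g$ is the sum of a bounded Lipschitz function and a function in $L^{j/(j-1)}$. Hence $\psi$ is bounded and uniformly continuous, uniformly over the profiles satisfying (6).

It follows that $H$ is convex and that

$$H'(c)\asymp\frac{c}{1+c},\qquad H(c)\asymp\frac{c^2}{1+c},\qquad H(c)=qc^2[1+o(1)]\quad(c\to0),\tag{A2}$$

with a uniform remainder.

Since $M_1\ge M_2^2/M_3$, we have $M_1,b,q\asymp1$. Equation (4) then gives $\beta\le K$ and $\beta/\alpha\le K$. Finally, Eq. (11) and the bound $\delta\le2\mu g$ give

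$$\operatorname{tr}\mathsf N\asymp(1+c)^3,\qquad \gamma^{-1}\!\int d\mathbf c'\,k\,\delta^n\le K\mu^{n-1}(1+c)^{n+1}.\tag{A3}$$

## Appendix B: The tail of the bath

Dropping the gain term in Eq. (3) suggests the tail rate $A_g=S/\beta$. This heuristic argument is familiar from granular gases [12]. We prove the two bounds that we need.

**Lower bound.** Since $G\ge0$ and $\nu\le c+M_1$, Eq. (3) implies that $c^{d+A_gM_1}e^{A_gc}\chi(c)$ has a nonnegative distributional derivative on $c>0$. Hence $\chi\ge K^{-1}c^{-K}e^{-A_gc}$ beyond some speed $c_0$. Integrating over transverse speeds between $c_0$ and $c_0+1$, we find that the one-dimensional marginal satisfies

$$\chi_1(x)\ge K^{-1}(1+|x|)^{-K}e^{-A_g|x|}\qquad\text{for all real }x.$$

A change of variables in Eq. (8) gives

$$k(\mathbf c,\mathbf c')=\frac{\delta^{2-d}}{4\mu^2\kappa}\,\chi_1\Big(\frac{\mathbf c\cdot\boldsymbol\delta}{\delta}+\frac{\delta}{2\mu}\Big).$$

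Consequently, for every $L$ there is a $K$ such that

$$k(\mathbf c,\mathbf c')\ge K^{-1}(1+c')^{-K}e^{-A_gc'/(2\mu)}\qquad\text{for }c\le L.\tag{B1}$$

**Upper bound.** We claim that

$$\int d\mathbf c\,e^{ac}\chi<\infty\qquad\text{for all }a<A_g.\tag{B2}$$

Let $A\ge a_0$ be the supremum of the exponents for which the integral converges, and suppose that $A<A_g$. Choose $0<a_-<A<a<A_g$ with $\sqrt5\,a\le3a_-$. Define

$$f_n(c)=\exp\big[a\min(c,n)+a_-(c-n)_+\big].$$

We test Eq. (3) with $f_n$. All terms converge because $a_-<A$, and we obtain

$$(S-\beta a)\int\chi\,c\,f_n\le\alpha\int\chi f_n+S\int Gf_n.\tag{B3}$$

By symmetry, the last integral can be restricted to $c_1\le c$, provided that $f_n$ is summed over both outgoing particles. Each outgoing speed $c''$ is at most $(c^2+c_1^2)^{1/2}$. There are two regions.

- For $c/2\le c_1\le c$, we have $c''\le\frac{\sqrt5}{3}(c+c_1)$, so $f_n(c'')\le e^{a_-(c+c_1)}$. This region contributes at most a constant independent of $n$.
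- For $c_1<c/2$, we have $c''-c\le c_1/4$, so
$$\frac{f_n(c'')}{f_n(c)}\le e^{a_-(c''-c)}+e^{a(c''-c)}\le2e^{ac_1/4},$$
where $a/4<A$. As $c\to\infty$ in a fixed direction, $c''-c\to-\infty$ for almost every $(\mathbf c_1,\hat{\boldsymbol\sigma})$. By dominated convergence, this region contributes at most $\int\chi f_nh$, where $h(c)=o(c)$ is locally bounded and independent of $n$.

For large $c$, the terms $\alpha+Sh(c)$ are absorbed in the left side of (B3). Thus $\int\chi cf_n$ is bounded in $n$, and $\int\chi e^{ac}<\infty$. This contradicts $a>A$ and proves (B2).

## Appendix C: Proof of Result 1

Equation (8) can be written as

$$\mathbf c'=(\mathsf I-2\mu\hat{\boldsymbol\sigma}\hat{\boldsymbol\sigma})\cdot\mathbf c+2\mu(\mathbf c_1\cdot\hat{\boldsymbol\sigma})\hat{\boldsymbol\sigma}.$$

Since $0<\mu<1$, it follows that

$$c'\le c+2\mu c_1,\qquad \lim_{c\to\infty}\frac{c'^2}{c^2}=1-4\mu(1-\mu)(\hat{\mathbf c}\cdot\hat{\boldsymbol\sigma})^2.\tag{C1}$$

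The limit is smaller than $1$ for almost every $\hat{\boldsymbol\sigma}$. By dominated convergence, $c^{-2n-1}\mathcal Qc^{2n}$ has a strictly negative limit for each integer $n\ge1$. The cooling term is only $2n\beta c^{2n}$, so

$$\mathcal Lc^{2n}\le K-c^{2n}.\tag{C2}$$

Apply Dynkin's formula, stopped on leaving a large ball. It shows that the process does not explode and that $\langle C^{2n}(s)\rangle\le K+e^{-s}\langle C^{2n}(0)\rangle$. By Eq. (7) and Minkowski's inequality, the moments of $\mathbf Y(s)$ are bounded as well.

We use Harris's theorem in the following form [13]; see Ref. [14] for other applications to linear kinetic equations. Let a Markov kernel $P$ satisfy $PV\le\vartheta V+K$, with $V\ge0$ and $\vartheta<1$. Suppose that on each set $\{V\le L\}$ it dominates a nonzero measure that is independent of the starting point. Then $P$ has a unique invariant probability, and $P^n\phi$ converges geometrically to the invariant average in the norm $\sup|\phi|/(1+V)$.

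Take $V=c^2$, and let $P$ be the velocity kernel for unit time. The first condition follows from (C2). For the second, keep only the paths with exactly one collision. For bounded initial velocities and final velocities in the unit ball, the survival probabilities are bounded below, and so is $k$, by (B1). The final density on the unit ball is therefore bounded below.

Hence $\mathbf C$ has a unique invariant law and converges to it in total variation at some rate $\omega_0>0$. By uniqueness, this law is invariant for all times and under rotations. By (C2), its moments are finite. Equation (14) then defines a stationary pair $(\mathbf Y_*,\mathbf C_*)$.

Couple the given process with this pair so that the velocities coincide on $[s/2,s]$, except on an event of probability at most $Ke^{-\omega_0s/2}$. When they coincide,

$$\mathbf Y(s)-\mathbf Y_*(s)=e^{-\alpha s/2}\,[\mathbf Y(s/2)-\mathbf Y_*(s/2)].$$

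The moment bounds and the Cauchy–Schwarz inequality give Eq. (13), with $\omega=\min(\omega_0/4,\alpha/2)$. Convergence from every initial point implies that the joint stationary law is unique.

## Appendix D: Proof of Result 2

### 1. Lower bounds

Work in the stationary state, and choose $L$ such that $\mathrm P_*(Y\le L,\,C\le L)\ge1/2$. Fix $u,\eta>0$. Consider the event that the last collision before time $0$ occurs in $[-u-\eta,-u]$, starts from a state with $Y,C\le L$, and ends with $c'\in[x,x+1]$.

Since $\nu\le c+M_1$, a flight with initial speed $c'$ lasts longer than $u'$ with probability at least

$$\exp\big[-M_1u'-c'(e^{\beta u'}-1)/\beta\big].$$

Multiply this by the rate (B1), and integrate over $\mathbf c'$ and the collision time. The event has probability at least $K^{-1}(1+x)^{-K}e^{-I(u+\eta)x}$.

On this event, Eq. (7) gives $C(0)\ge e^{\beta u}x$ and $Y(0)\ge J(u)x-L$, because $J$ is increasing. Let $x\to\infty$, then $\eta\to0$, and optimize over $u$. By Eq. (20), the lower limits in Eq. (17) are at least $-A_v$ and $-A_r$.

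### 2. Upper bounds

By (C1), $c'-c\le2\mu c_1$, and $c'-c\to-\infty$ almost everywhere as $c\to\infty$. Dominated convergence, justified by (B2), gives

$$e^{-ac}\,\mathcal Le^{ac}=(\beta a-1)\,c+o(c).\tag{D1}$$

The remainder is locally bounded. It is uniform for $a$ in a compact subinterval of $(0,A_g/(2\mu))$, since $e^{a(c'-c)}$ is at most the sum of its values at the two endpoints.

Let $X(s)=\int_0^\infty du\,e^{-\alpha u}C(s-u)$. Then $Y\le X$ and $dX/ds=C-\alpha X$. By Markov's inequality, it suffices to prove that

$$\big\langle e^{a_1C+a_2X}\big\rangle_*<\infty\qquad\text{if }a_1,a_2\ge0\text{ and }\vartheta:=\frac{a_1}{A_v}+\frac{a_2}{A_r}<1.\tag{D2}$$

For small $\eta>0$, introduce the time-dependent exponent

$$a(u)=(a_1+\eta)e^{\beta u}+a_2J(u)-(1-\eta)\frac{e^{\beta u}-1}{\beta}.$$

It satisfies

$$a'(u)=\beta a(u)+a_2e^{-\alpha u}-1+\eta,\qquad a(0)=a_1+\eta.\tag{D3}$$

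Equation (20) gives $a_1e^{\beta u}+a_2J(u)\le\vartheta I(u)$, so

$$a(u)\le\vartheta\frac{A_g}{2\mu}+\eta-\big[1-\vartheta-\eta(1+\beta)\big]\frac{e^{\beta u}-1}{\beta}.$$

For small enough $\eta$, we conclude that $\sup a<A_g/(2\mu)$ and $a(u)\to-\infty$. Let $u_0=\inf\{u\ge0:a(u)<\eta\}$. Then $a(u_0)=\eta$ and $a'(u_0)\le0$, that is,

$$\beta\eta+a_2e^{-\alpha u_0}\le1-\eta.\tag{D4}$$

We first control the history before time $-u_0$. Let $a_3=a_2e^{-\alpha u_0}+\eta/3$ and $\Phi=e^{\eta C+a_3X}$. By (D1) and (D4), the generator of $(\mathbf C,X)$ maps $\Phi$ to at most

$$(K-\eta C/3-\alpha a_3X)\,\Phi\le K'-\Phi.$$

The conditional mean of $\Phi$ after time $s$ is therefore at most $K'+e^{-s}\Phi$. Stationarity and Jensen's inequality give

$$\langle\min(\Phi,n)\rangle_*\le\langle\min(K'+e^{-s}\Phi,n)\rangle_*.$$

Letting $s\to\infty$ and then $n\to\infty$ yields $\langle\Phi\rangle_*\le K'$.

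For $-u_0\le s\le0$, now define

$$\Psi(s)=\exp\big[a(-s)\,C(s)+a_2e^{\alpha s}X(s)\big].$$

By (D1), its drift is at most

$$\big\{[-a'(-s)+\beta a(-s)+a_2e^{\alpha s}-1+\eta]\,C+K\big\}\Psi,$$

and the square bracket vanishes by (D3). Thus $e^{-Ks}\Psi(s)$ is a nonnegative local supermartingale. It follows that

$$\langle\Psi(0)\rangle_*\le e^{Ku_0}\langle\Psi(-u_0)\rangle_*\le e^{Ku_0}\langle\Phi\rangle_*<\infty.$$

This proves (D2).

## Appendix E: Proof of Result 3

Set $\lambda=1-\epsilon$ in case (a), $\lambda=\sqrt{\mu bq}$ in case (b), and $\lambda=\epsilon-1$ in case (c). Write $\mathbf w=\mathbf c/\rho$ and

$$z_0^2=\frac{\mu(1+\rho)^3}{\lambda\rho^2}.$$

In cases (a) and (b), $\lambda\rho^2=\mu b$ and $\rho\to0$, so $z_0$ is bounded. In case (c), (A2) gives $\lambda\asymp R^2/(1+R)$ and $\epsilon\asymp1+R$, so $z_0\asymp z\to0$. In that case we also have $\mu\lambda\le\mu\epsilon\le K$. In all cases, $(\mu/\rho)^2\le\mu\lambda z_0^2\to0$.

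By Eq. (10),

$$\gamma^{-1}\mathcal L\phi=[\epsilon-1-H(c)]\,\mathbf c\cdot\nabla\phi+\mathcal R\phi,\tag{E1}$$

where

$$\mathcal R\phi=\gamma^{-1}\!\int d\mathbf c'\,k\,\big[\phi(\mathbf c')-\phi(\mathbf c)-\boldsymbol\delta\cdot\nabla\phi(\mathbf c)\big].$$

Since all stationary moments are finite, $\langle\mathcal L\phi\rangle_*=0$ whenever $\nabla\phi$ is continuous and polynomially bounded.

### 1. Uniform moments

For $\phi=c^{2n}$, the Taylor remainder is at most $K(c^{2n-2}\delta^2+\delta^{2n})$. Use (A3), together with $c\le KH(c)$ for $c\ge1$. For small $\mu$, this gives

$$\gamma^{-1}\mathcal Lc^{2n}\le n\,[2(\epsilon-1)-H(c)]\,c^{2n}+K\mu\,c^{2n-2}+K\mu^{2n-1}.$$

Averaging and dividing by $\lambda\rho^{2n}$, we find

$$\Big\langle\frac{H(\rho W)-2(\epsilon-1)}{\lambda}\,W^{2n}\Big\rangle_*\le K\big(1+\langle W^{2n-2}\rangle_*\big).$$

The fraction on the left is bounded below as follows.

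- In case (a), it is at least $2$.
- In case (b), it is at least $K^{-1}W^2/(1+W)-2\theta$, by (A2).
- In case (c), it is at least $-2$, and at least $W-2$ for $W\ge1$, by convexity of $H$.

In each case it is bounded below and exceeds $1$ outside a fixed ball. By induction on $n$, all moments of $W$ are bounded. By Eq. (14) and Minkowski's inequality, so are those of $U$. It therefore suffices to identify the weak limits of subsequences.

### 2. Velocity in cases (a) and (b)

Let $\phi(\mathbf c)=\varphi(\mathbf w)$, where $\varphi$ is fixed and has bounded derivatives. A third-order expansion and (A3) give

$$\frac{\mathcal L\phi}{\gamma\lambda}=\frac{\epsilon-1-H(\rho w)}{\lambda}\,\mathbf w\cdot\nabla\varphi+\frac{\mathsf N(\rho\mathbf w)}{2b}:\nabla\nabla\varphi+O\Big(\frac\mu\rho(1+\rho w)^4\Big).\tag{E2}$$

The ratio $\rho^2/\lambda$ equals $1/(q\theta^2)$ in case (a) and $1/q$ in case (b). By (A2), the first coefficient in (E2) is bounded in modulus by $K(1+w^2)$. It converges locally uniformly to $h(w)=-1$ in case (a) and to $h(w)=\theta_0-w^2$ in case (b). Also, $\mathsf N(\rho\mathbf w)/b\to\mathsf I$ locally uniformly.

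The moment bounds allow passage to the limit. Every limit law $P$ of $\mathbf W$ is thus a distributional solution of

$$\nabla\cdot\big(h\,\mathbf wP-\tfrac12\nabla P\big)=0.$$

By elliptic regularity, $P$ is smooth. It is also isotropic. A smooth radial field with zero divergence vanishes, so $\nabla P=2h\,\mathbf wP$. This gives $P\propto e^{-w^2}$ in case (a) and Eq. (24) in case (b).

### 3. Velocity in case (c)

Here $\rho=R$ and $\lambda=H(R)$. Convexity of $H$ and the bound on $H'$ in (A2) give

$$\lambda|1-w|\le|\lambda-H(Rw)|\le K\lambda\,|1-w|\,(1+w),\tag{E3}$$

and $\lambda-H(Rw)$ has the sign of $1-w$.

The drift in (E1) vanishes both on the sphere $c=R$ and at the origin. To exclude mass at the origin, we use the test function

$$\phi=\ln D-\frac{c^2}{2(R^2+\eta^2)},\qquad D=(c^2+\eta^2)^{1/2},\qquad \eta^2=\frac{L\mu}{\lambda}.$$

The number $L$ will be large and fixed. Until it is chosen, the constants $K$ do not depend on it. We have

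$$\frac\mu\eta\le\frac{K}{\sqrt L},\qquad \eta^2\le Lz\sqrt\mu,\qquad \frac{\eta^2}{R^2}\le Lz_0^2.$$

We may therefore assume that $\mu\le\eta\le\min(1,R)$ and $\mu\le1/8$.

By (E3), the drift term is nonnegative:

$$[\lambda-H(c)]\,\mathbf c\cdot\nabla\phi=[\lambda-H(c)]\,\frac{c^2}{D^2}\,\frac{R^2-c^2}{R^2+\eta^2}\ge\frac\lambda2\,\frac{c^2}{D^2}\,(1-w)^2.\tag{E4}$$

By (A3), the quadratic part of $\phi$ contributes at least $-K\mu(1+c)^3/R^2$ to $\mathcal R\phi$.

For the logarithmic part, we claim that

$$D(\mathbf c)\le(2+4c_1)\,D(\mathbf c+x\boldsymbol\delta)\qquad\text{for }0\le x\le1.$$

Indeed, $D$ is 1-Lipschitz and $D\ge\eta$. If $c_1\le c$, then $\delta\le4\mu c\le D(\mathbf c)/2$. If $c_1>c$, then $\delta\le4\mu c_1\le4\eta c_1$. The claim follows in both cases. Since $|\nabla\nabla\ln D|\le K/D^2$, we obtain

$$|\mathcal R\ln D|\le K\mu\,\frac{(1+c)^3}{D^2}.\tag{E5}$$

We now distinguish three regions.

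- **$c\le\eta/2$.** Here $\nabla\nabla\ln D\ge\frac{12}{25}\eta^{-2}\,\mathsf I$. The third derivatives of $\ln D$ are bounded everywhere by $K\eta^{-3}$. Since $\mathsf N$ is positive, (A3) gives, for large $L$,
$$\mathcal R\ln D\ge\frac{\mu}{\eta^2}\Big(\frac1K-K\frac\mu\eta\Big)\ge\frac{\lambda}{2KL}.$$

- **$\eta/2\le c\le R/2$.** The drift (E4) is at least $\lambda(1-w)^2/10$, with $(1-w)^2\ge1/4$. The error (E5) is at most $K\mu(\eta^{-2}+R)\le K\lambda(L^{-1}+z_0^2)$. For large $L$ and small $z_0$, this is less than half the drift.

- **$c\ge R/2$.** The drift is again at least $\lambda(1-w)^2/10$, and the error is at most $K\mu(1+c)^3/R^2$.

With $L$ now fixed, we have shown that for all $\mathbf c$

$$\gamma^{-1}\mathcal L\phi\ge\frac\lambda K(1-w)^2-K\mu\,\frac{(1+c)^3}{R^2}.$$

Taking the stationary average and using the bound on $\langle W^3\rangle_*$ gives

$$\langle(1-W)^2\rangle_*\le Kz_0^2.\tag{E6}$$

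By isotropy, the limit of $\mathbf W$ is uniform on the unit sphere.

### 4. Position

By Eq. (10),

$$d\mathbf C=\gamma\,[\epsilon-1-H(C)]\,\mathbf C\,ds+d\mathbf Z,$$

where $\mathbf Z$ is a martingale with $\langle|d\mathbf Z|^2\rangle_*=\gamma\mu\langle\operatorname{tr}\mathsf N\rangle_*\,ds$. Integration by parts in Eq. (14) gives

$$\mathbf C(0)-\alpha\mathbf Y(0)=\int_{-\infty}^0e^{\alpha s}\,d\mathbf C(s).$$

We bound the drift part in $L^1$ and the martingale part in $L^2$. With $\Lambda=\gamma\lambda/\alpha=(\beta/\alpha)\lambda/\epsilon$, this yields

$$\langle|\mathbf W-\mathbf U|\rangle_*\le\Lambda\,\Big\langle\frac{|\epsilon-1-H(\rho W)|}{\lambda}\,W\Big\rangle_*+K\sqrt\Lambda\,z_0.\tag{E7}$$

In case (c), $\Lambda\le K$. Equations (E3) and (E6), with the Cauchy–Schwarz inequality, bound the right side of (E7) by $Kz_0$. This proves Eq. (25).

In case (b), and in case (a) with $\epsilon^*=\infty$, we have $\Lambda\to0$ while the other factors stay bounded. Hence $\mathbf U=\mathbf W$ in the limit.

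There remains case (a) with $\epsilon^*<\infty$. The joint generator, divided by $\gamma\lambda$, is (E2) plus the term $\Lambda^{-1}(\mathbf w-\mathbf u)\cdot\nabla_{\mathbf u}$, and $\Lambda^{-1}\to\epsilon^*$. Apply it to $\exp(i\mathbf k_1\cdot\mathbf w+i\mathbf k_2\cdot\mathbf u)$ and pass to the limit. The characteristic function $\hat P$ of any limit law satisfies

$$(-\mathbf k_1+\epsilon^*\mathbf k_2)\cdot\nabla_{\mathbf k_1}\hat P-\epsilon^*\,\mathbf k_2\cdot\nabla_{\mathbf k_2}\hat P=\tfrac12k_1^2\,\hat P.$$

All characteristic curves of this equation converge exponentially to the origin, where $\hat P=1$. Integrating along them gives

$$\hat P=\exp\Big[-\frac{k_1^2}{4}-\frac{\epsilon^*}{4(1+\epsilon^*)}\big(2\,\mathbf k_1\cdot\mathbf k_2+k_2^2\big)\Big].$$

This is the Gaussian of Eq. (23), and the proof is complete.

## References

[1] P. L. Krapivsky and C. Sire, Phys. Rev. Lett. **86**, 2494 (2001).

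[2] E. Trizac, Phys. Rev. Lett. **88**, 160601 (2002).

[3] J. Piasecki, E. Trizac, and M. Droz, Phys. Rev. E **66**, 066111 (2002).

[4] F. Coppex, M. Droz, and E. Trizac, Phys. Rev. E **69**, 011303 (2004).

[5] V. Bagland and B. Lods, *Existence of self-similar profile for a kinetic annihilation model revisited*, arXiv:1209.3379.

[6] V. Bagland and B. Lods, *Uniqueness of the self-similar profile for a kinetic annihilation model*, arXiv:1406.7307.

[7] R. J. Alonso, V. Bagland, and B. Lods, *Convergence to self-similarity for ballistic annihilation dynamics*, arXiv:1804.06192.

[8] M. I. García de Soria, P. Maynar, and E. Trizac, *Brownian motion under annihilation dynamics*, arXiv:0901.0654.

[9] A. Santos and J. W. Dufty, Phys. Rev. Lett. **86**, 4823 (2001), arXiv:cond-mat/0102087; Phys. Rev. E **64**, 051305 (2001), arXiv:cond-mat/0106205.

[10] E. Abad, S. B. Yuste, and V. Garzó, Granular Matter **24**, 111 (2022).

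[11] A. S. Bodrova *et al.*, *Underdamped scaled Brownian motion: (non-)existence of the overdamped limit in anomalous diffusion*, arXiv:1609.07250.

[12] S. E. Esipov and T. Pöschel, J. Stat. Phys. **86**, 1385 (1997); T. P. C. van Noije and M. H. Ernst, Granular Matter **1**, 57 (1998).

[13] M. Hairer and J. C. Mattingly, *Yet another look at Harris' ergodic theorem for Markov chains*, in *Seminar on Stochastic Analysis, Random Fields and Applications VI* (Birkhäuser, Basel, 2011), pp. 109–117.

[14] J. A. Cañizo, C. Cao, J. Evans, and H. Yoldaş, *Hypocoercivity of linear kinetic equations via Harris's Theorem*, arXiv:1902.10588.
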